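\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmnn}{Theorem}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title{Integral Parabolic Subgroups of Orthogonal Groups via Extension of Isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

Let $V$ be a non-degenerate rational quadratic space, let $U$ be an isotropic subspace, and put $W=U^{\perp}/U$. The stabilizer $\mathcal{P}_{U}$ of $U$ in $\mathrm{O}(V)$ is a semi-direct product of $\mathrm{GL}(U)\times\mathrm{O}(W)$ with a Heisenberg group $\mathcal{W}_{U}$. An even lattice $L \subseteq V$ determines an arithmetic subgroup $\Gamma_{L,I}$ of $\mathcal{P}_{U}$, where $I=U \cap L$. It consists of the elements of the discriminant kernel $\Gamma_{L}$ that lie in the identity component of the real parabolic group. In signature $(n,2)$ these groups govern the boundary of orthogonal Shimura varieties.

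When $I$ has rank 1 the structure of $\Gamma_{L,I}$ is classical, and rests on the transformations of Eichler \cite{[E]} (see, e.g., \cite{[Bru]}). In rank 2, stabilizers have been computed for particular lattices from a normal form of the Gram matrix, as in \cite{[Bri]}, \cite{[S]}, and \cite{[D]}. The general case was settled by Zemel \cite{[Z]}, whose proof is the only one that we know in this generality. The purpose of this paper is to give a simpler one.

\smallskip

To state the result, put $\Lambda=(U^{\perp} \cap L)/I$ and $I_{L^{*}}=U \cap L^{*}$, and let $\SL(I_{L^{*}},I)$ be the subgroup of $\SL(I)$ that fixes every element of $I_{L^{*}}/I$. A suitable complement of $U^{\perp}$ gives coordinates $(M,\gamma,\psi,\eta)$ on $\mathcal{P}_{U}$, with $M\in\mathrm{GL}(U)$, $\gamma\in\mathrm{O}(W)$, $\psi:W \to U$, and an anti-symmetric $\eta:U^{*} \to U$. Forgetting $\eta$ maps $\Gamma_{L,I}$ onto a group $\overline{\Gamma}_{L,I}$.
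\begin{thmnn}[Zemel]
The group $\Gamma_{L}\cap\mathcal{W}_{U}$ is the integral Heisenberg group, which consists of the pairs $(\psi,\eta)$ with $\psi\in\Hom(\Lambda^{*},I)$ and $\frac{1}{2}\psi\psi^{*}+\eta\in\Hom(I^{*},I)$. Moreover, for an explicit cocycle \[\SL(I_{L^{*}},I)\to\Hom(\Lambda,I)/\Hom(\Lambda^{*},I),\qquad M \mapsto b_{M},\] a triple $(M,\gamma,\psi)$ belongs to $\overline{\Gamma}_{L,I}$ exactly when $M\in\SL(I_{L^{*}},I)$, $\gamma\in\Gamma_{\Lambda}$, and $\psi \in b_{M}$.
\end{thmnn}
We prove this in its complete form, including the formula for $\eta$, the two exact sequences, and the partial splitting. Theorems \ref{member} and \ref{structure} below cover Proposition 3.2, Corollary 3.3, Theorem 3.4, and Proposition 3.5 of \cite{[Z]}. The application to toroidal compactifications in Section 4 of \cite{[Z]} takes these statements as its input, and we do not repeat it.

\smallskip

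The proof in \cite{[Z]} first describes both $L$ and $L^{*}$ in coordinates, by means of a gluing map $\iota$ on an auxiliary lattice, its dual, and a norm identity for $\iota$. It then tests a general element of $\mathcal{P}_{U}$ against this description, dualizes the resulting conditions, and uses the norm identity to show that the congruence for $\eta$ is solvable. We replace these steps by one coordinate-free statement, Proposition \ref{extend}: \emph{an isometry of the degenerate lattice $U^{\perp} \cap L^{*}$ that is congruent to the identity modulo $L$ extends to an isometry of $L$ acting trivially on $L^{*}/L$.} The extension is obtained by extending linearly and dividing by one correction factor. The group $\overline{\Gamma}_{L,I}$ can then be read off inside $U^{\perp}$. We never decompose $L$ itself, and no equation for $\eta$ has to be solved.

The coordinates, most of the notation, and the splittings of $L^{*}$ and of $U^{\perp} \cap L$ are taken from \cite{[Z]}, but everything that we use is proved here. Proposition \ref{extend} is an integral statement of Witt type; for others see \cite{[J]} and \cite{[N]}. Its proof uses two familiar devices. One is the adjustment of norms by adding isotropic vectors, as in Eichler transformations, which are introduced in Section 3.1 of \cite{[GHS]} precisely as extensions from $U^{\perp}$ with $\dim U=1$. The other is the representation of an integral quadratic form by a triangular integral matrix, a variant of which is Lemma 3.1 of \cite{[Z]}.

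\smallskip

There are three sections. Section \ref{Rational} sets up the coordinates over $\mathbb{Q}$, Section \ref{Lattices} proves the extension result, and Section \ref{Arithmetic} deduces the structure of $\Gamma_{L,I}$.

\section{Parabolic Subgroups over $\mathbb{Q}$ \label{Rational}}

This section recalls the standard matrix form of $\mathcal{P}_{U}$, normalized as in \cite{[Z]}.

\medskip

We write $(\cdot,\cdot)$ for the bilinear form on $V$ and $q(v)=\frac{1}{2}(v,v)$ for the quadratic form. A star on a linear map denotes its adjoint, and $M^{-*}$ stands for $(M^{*})^{-1}$. The space of maps $\eta:U^{*} \to U$ with $\eta^{*}=-\eta$ is denoted by $\Hom^{as}(U^{*},U)$.

Fix a complement $\tilde{U}$ of $U^{\perp}$ in $V$, not necessarily isotropic. The space $(U+\tilde{U})^{\perp}$ is a complement of $U$ in $U^{\perp}$, and we identify it with $W$. Every $x \in U^{*}$ is given by pairing with a unique vector $\tilde{x}\in\tilde{U}$, and we define $\alpha:U^{*} \to U$ by $(\alpha x,y)=\frac{1}{2}(\tilde{x},\tilde{y})$. The vectors $\tilde{x}-\alpha x$ form an isotropic subspace perpendicular to $W$, which we identify with $U^{*}$. Thus
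\[V=U \oplus W \oplus U^{*},\qquad q(u+w+x)=q(w)+(u,x),\qquad\tilde{x}=\alpha x+x.\]

\begin{lem}
The elements of $\mathcal{P}_{U}$ are the products
\begin{equation}
A=\begin{pmatrix} 1 & -\psi & -\frac{1}{2}\psi\psi^{*}-\eta \\ 0 & 1 & \psi^{*} \\ 0 & 0 & 1 \end{pmatrix}\begin{pmatrix} M & 0 & 0 \\ 0 & \gamma & 0 \\ 0 & 0 & M^{-*} \end{pmatrix}, \label{matrix}
\end{equation}
with uniquely determined $M\in\mathrm{GL}(U)$, $\gamma\in\mathrm{O}(W)$, $\psi\in\Hom(W,U)$, and $\eta\in\Hom^{as}(U^{*},U)$. \label{coordinates}
\end{lem}

\begin{proof}
An element of $\mathcal{P}_{U}$ induces maps $M\in\mathrm{GL}(U)$ and $\gamma\in\mathrm{O}(W)$. Dividing by the diagonal factor, which is an isometry, leaves a map of the form $u \mapsto u$, $w \mapsto w-\psi w$, $x\mapsto-\xi x+\varphi x+Dx$. Any such map preserves the form on $U^{\perp}$. Preserving the pairings of $U^{*}$ with $U$, with $W$, and with $U^{*}$ amounts, successively, to $D=1$, $\varphi=\psi^{*}$, and $\xi+\xi^{*}=\psi\psi^{*}$.
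\end{proof}

The left factors in Equation \eqref{matrix}, which we denote by $n(\psi,\eta)$, form the unipotent radical $\mathcal{W}_{U}$. Multiplying the matrices gives the Heisenberg law
\begin{equation}
n(\psi,\eta)\,n(\varphi,\rho)=n\big(\psi+\varphi,\ \eta+\rho+\tfrac{1}{2}(\psi\varphi^{*}-\varphi\psi^{*})\big). \label{law}
\end{equation}
The restriction of $A$ to $U^{\perp}$ is the isometry
\begin{equation}
a(u+w)=(Mu-\psi\gamma w)+\gamma w. \label{restriction}
\end{equation}
Hence the group $\overline{\mathcal{P}}_{U}=\mathcal{P}_{U}/\Hom^{as}(U^{*},U)$ of triples $(M,\gamma,\psi)$ is just the group of these restrictions. Lemma \ref{coordinates} holds over $\mathbb{R}$ as well. Therefore the subgroup $\mathcal{P}_{U}^{0}\subseteq\mathcal{P}_{U}$ of elements in the real identity component is defined by $\det M>0$ and $\gamma\in\mathrm{SO}^{+}(W_{\mathbb{R}})$, where $\mathrm{SO}^{+}$ denotes the identity component of the orthogonal group.

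\section{Lattices and Extension of Isometries \label{Lattices}}

Here we prove the extension result, which is the main step, and describe the lattice to which it applies.

\medskip

Let $L \subseteq V$ be an even lattice of full rank, with dual $L^{*} \supseteq L$, and set \[I=U \cap L,\qquad I_{L^{*}}=U \cap L^{*},\qquad N=U^{\perp} \cap L^{*}.\] Homomorphisms between lattices are identified with their $\mathbb{Q}$-linear extensions. Since $I$ is primitive in $L$, the pairing maps $L^{*}$ onto $I^{*}=\Hom(I,\mathbb{Z})$, with kernel $N$. So there is a decomposition \[L^{*}=N\oplus\tilde{I},\] in which $\tilde{I}$ maps isomorphically onto $I^{*}$. We fix any such $\tilde{I}$, and take $\tilde{U}=\tilde{I}_{\mathbb{Q}}$ in Section \ref{Rational}. Then $\tilde{I}=\{\tilde{x}\,|\,x \in I^{*}\}$.

It is convenient to work among linear maps that need not be isometries. Put \[G=\big\{g\in\mathrm{GL}(V)\,\big|\,(g-1)L^{*} \subseteq L,\ \det g=\pm1\big\}.\] An element of $G$ maps each of $L$ and $L^{*}$ into itself, hence onto itself because of its determinant. Thus $G$ is the group of all automorphisms of the Abelian group $L^{*}$ that preserve $L$ and act trivially on $L^{*}/L$. The condition $(g-1)L^{*} \subseteq L$ can also be written as
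\begin{equation}
(gv,v')\equiv(v,v')\pmod{\mathbb{Z}}\qquad\text{for all }v,v' \in L^{*}, \label{congruence}
\end{equation}
so $G$ is \emph{closed under adjoints}. The groups from the Introduction are \[\Gamma_{L}=G\cap\mathrm{SO}^{+}(V_{\mathbb{R}})\qquad\text{and}\qquad\Gamma_{L,I}=\Gamma_{L}\cap\mathcal{P}_{U}^{0}=G\cap\mathcal{P}_{U}^{0},\] and $\overline{\Gamma}_{L,I}$ is the group of restrictions of elements of $\Gamma_{L,I}$ to $U^{\perp}$.

\begin{prop}
Let $a\in\mathrm{GL}(U^{\perp})$ preserve $q$. Then $a$ extends to an element of $G\cap\mathcal{P}_{U}$ if and only if $\det a=\pm1$ and $(a-1)N \subseteq L$. \label{extend}
\end{prop}

\begin{proof}
The conditions are necessary, since an element of $G\cap\mathcal{P}_{U}$ maps $N$ onto itself and is trivial on $L^{*}/L$.

Assume that they hold, and extend $a$ by the identity on $\tilde{I}$. This gives an element $g \in G$. It preserves $U^{\perp}$ and the radical $U$ of $U^{\perp}$, and induces an isometry $\gamma$ of $U^{\perp}/U$. Hence $g^{*} \in G$ preserves the same two subspaces, and induces the isometry $\gamma^{*}=\gamma^{-1}$. The quadratic form \[Q(v)=q(g^{*}v)-q(v)\] therefore vanishes on $U^{\perp}$. It is also integral on $L^{*}$: for $v \in L^{*}$ the vector $\lambda=g^{*}v-v$ lies in the even lattice $L$, and $Q(v)=(v,\lambda)+q(\lambda)$.

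Take a basis $z_{1},\ldots,z_{m}$ of $L$ that begins with a basis $z_{1},\ldots,z_{r}$ of $I$. The linear forms $(z_{i},v)$ are integral coordinates on $L^{*}$, and $U^{\perp}$ is defined by the vanishing of the first $r$ of them. The two properties of $Q$ thus mean that \[Q(v)=\sum_{i \leq r}\sum_{j \geq i}c_{ij}(z_{i},v)(z_{j},v)\qquad\text{with }c_{ij}\in\mathbb{Z}.\] In other words $Q(v)=(ev,v)$, where the map $ev=\sum_{i \leq r}\sum_{j \geq i}c_{ij}(z_{j},v)z_{i}$ sends $L^{*}$ into $I$. Put $h=1+e$. As $I$ is isotropic, we get \[q(hv)=q(v)+(ev,v)=q(g^{*}v)\quad\text{for all }v \in V,\qquad\text{that is,}\qquad h^{*}h=gg^{*}.\] It follows that $\det h=\pm1$, so that $h \in G$. It also follows that the element \[A=(h^{*})^{-1}g \in G\] satisfies $AA^{*}=1$. Finally, $e^{*}$ vanishes on $U^{\perp}$ because $e$ takes values in $U$. So $h^{*}$ is the identity on $U^{\perp}$, and the isometry $A$ restricts to $a$ there.
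\end{proof}

To apply this we need only the shape of $N$ and of $U^{\perp} \cap L$ in $U \oplus W$. Let $\Lambda=(U^{\perp} \cap L)/I$, an even lattice in $W$, and put $\Delta_{\Lambda}=\Lambda^{*}/\Lambda$. The group $\Gamma_{\Lambda}$ is defined in the same way as $\Gamma_{L}$.

\begin{lem}
We have $U^{\perp} \cap L=I\oplus\Lambda$. The projection $N \to W$ has kernel $I_{L^{*}}$ and image $\Lambda^{*}$. \label{shape}
\end{lem}

\begin{proof}
If $u+w \in L$, then $(u,\tilde{x})=(u+w,\tilde{x})\in\mathbb{Z}$ for all $x \in I^{*}$. Thus $u \in I$, which gives the first assertion. The kernel of the projection is $I_{L^{*}}$ by definition, and its image pairs integrally with $\Lambda \subseteq L$. Conversely, $w\in\Lambda^{*}$ defines an integral functional on $I\oplus\Lambda$ that vanishes on $I$. This functional extends to $L$, because $U^{\perp} \cap L$ is primitive. The extension is an element of $N$ projecting to $w$.
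\end{proof}

Since $\Lambda \subseteq N$, Lemma \ref{shape} shows that the rule \[\iota^{*}(w+\Lambda)=-u+I_{L^{*}}\qquad\text{for }u+w \in N\] defines a homomorphism $\iota^{*}:\Delta_{\Lambda} \to U/I_{L^{*}}$. The map called $\iota^{*}$ in Theorem 2.3 of \cite{[Z]} obeys the same rule, so we keep the name, although $\iota$ itself will not appear. We write the image of $\iota^{*}$ as $I_{\iota}/I_{L^{*}}$, where $I_{\iota}$ is a lattice in $U$.

\section{The Arithmetic Parabolic Subgroups \label{Arithmetic}}

We now express Proposition \ref{extend} in the coordinates of Lemma \ref{coordinates}, and obtain the main theorem.

\medskip

For a lattice $I \subseteq J \subseteq U$, set $\SL(J,I)=\{M\in\SL(I)\,|\,(1-M)J \subseteq I\}$. If $M\in\SL(I_{L^{*}},I)$, then $1-M$ induces a map $U/I_{L^{*}} \to U/I$, and we define \[b_{M}=(1-M)\iota^{*}\in\Hom(\Delta_{\Lambda},U/I)=\Hom(\Lambda,I)/\Hom(\Lambda^{*},I).\] In the last identification, $\psi\in\Hom(\Lambda,I)$ corresponds to the map $\Lambda^{*}/\Lambda \to U/I$ that it induces. Every homomorphism $\Delta_{\Lambda} \to U/I$ arises in this way, since $\Lambda^{*}$ is free. We may thus view $b_{M}$ as a (non-empty) coset in $\Hom(\Lambda,I)$.

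\begin{thm}
The element $A\in\mathcal{P}_{U}$ with coordinates $(M,\gamma,\psi,\eta)$ belongs to $\Gamma_{L,I}$ if and only if
\begin{enumerate}[$(i)$]
\item $\gamma\in\Gamma_{\Lambda}$;
\item $M\in\SL(I_{L^{*}},I)$;
\item $\psi \in b_{M}$;
\item the map $\kappa=\alpha+M\alpha M^{*}-2\alpha M^{*}-\frac{1}{2}\psi\psi^{*}-\eta$ lies in $\Hom(I^{*},I)$.
\end{enumerate}
The group $\overline{\Gamma}_{L,I}$ consists of all the triples that satisfy $(i)$--$(iii)$. For each such triple, the maps $\eta$ that satisfy $(iv)$ form exactly one coset of $\Hom^{as}(I^{*},I)$. \label{member}
\end{thm}
Condition $(iv)$ is the one from Proposition 3.2 of \cite{[Z]}, where the first three terms are written as $(1-M)\alpha(1-M^{*})+M\alpha-\alpha M^{*}$.

\begin{proof}
We may assume that $\det M>0$ and $\gamma\in\mathrm{SO}^{+}(W_{\mathbb{R}})$, since this follows both from membership in $\Gamma_{L,I}$ or $\overline{\Gamma}_{L,I}$ and from $(i)$ and $(ii)$.

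We begin with $\overline{\Gamma}_{L,I}$. By Proposition \ref{extend}, the map $a$ from Equation \eqref{restriction} lies in this group if and only if $\det M=1$ and $(a-1)N \subseteq L$. As $U^{\perp} \cap L=I\oplus\Lambda$, this inclusion says that
\[\gamma w-w\in\Lambda\qquad\text{and}\qquad\psi\gamma w\equiv(M-1)u\pmod{I}\qquad\text{for all }u+w \in N.\]
Here $w$ runs over all of $\Lambda^{*}$, so the first requirement is $(i)$. The case $w=0$ of the second one, together with $\det M=1$, is $(ii)$. Given $(i)$ and $(ii)$, the second requirement reads \[\psi\gamma w+I=b_{M}(w+\Lambda)=b_{M}(\gamma w+\Lambda)\qquad\text{for all }w\in\Lambda^{*},\] which is $(iii)$ because $\gamma\Lambda^{*}=\Lambda^{*}$. This determines $\overline{\Gamma}_{L,I}$.

Next, let $A\in\Gamma_{L,I}$. For $x$ and $y$ in $I^{*}$, the vectors $v=\alpha M^{*}x+M^{*}x$ and $v'=\alpha y+y$ lie in $\tilde{I} \subseteq L^{*}$. Equation \eqref{matrix} gives \[(Av,v')=\big((M\alpha M^{*}-\tfrac{1}{2}\psi\psi^{*}-\eta+\alpha)x,y\big),\qquad\text{while}\qquad(v,v')=(2\alpha M^{*}x,y).\] The difference is $(\kappa x,y)$, and it is an integer by Equation \eqref{congruence}. So $(iv)$ holds.

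Finally, take any triple satisfying $(i)$--$(iii)$. By the first part it lifts to some $A'\in\Gamma_{L,I}$, and by the second part the last coordinate $\eta'$ of $A'$ satisfies $(iv)$. Hence the solutions of $(iv)$ form the coset $\eta'+\Hom^{as}(I^{*},I)$. For $\eta$ in this coset we have $A=n(0,\eta-\eta')A'$. The first factor moves each vector of $L^{*}$ by an element of $(\eta-\eta')I^{*} \subseteq I$, so it lies in $G\cap\mathcal{W}_{U}$. Therefore $A\in\Gamma_{L,I}$.
\end{proof}

The structure of the groups follows at once.
\begin{thm}
\label{structure}
With the notation above, the following assertions hold.
\begin{enumerate}[$(a)$]
\item The group $\Gamma_{L}\cap\mathcal{W}_{U}$ is the integral Heisenberg group \[H=\big\{n(\psi,\eta)\,\big|\,\psi\in\Hom(\Lambda^{*},I),\ \tfrac{1}{2}\psi\psi^{*}+\eta\in\Hom(I^{*},I)\big\},\] with the law \eqref{law}. It is a central extension of $\Hom(\Lambda^{*},I)$ by $\Hom^{as}(I^{*},I)$, and all its $\eta$-coordinates lie in $\Hom^{as}(I^{*},\frac{1}{2}I)$.
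\item The map to the Levi quotient yields the exact sequences \[1 \to H\to\Gamma_{L,I}\to\SL(I_{L^{*}},I)\times\Gamma_{\Lambda}\to1,\] \[1\to\Hom(\Lambda^{*},I)\to\overline{\Gamma}_{L,I}\to\SL(I_{L^{*}},I)\times\Gamma_{\Lambda}\to1.\]
\item We have $b_{M}=0$ exactly when $M\in\SL(I_{\iota},I)$, and $(M,\gamma)\mapsto(M,\gamma,0)$ splits the second sequence over $\SL(I_{\iota},I)\times\Gamma_{\Lambda}$.
\item The group $\SL(I_{L^{*}},I)\times\Gamma_{\Lambda}$ acts on $\Hom(\Delta_{\Lambda},U/I)$ by $b \mapsto Mb\gamma^{-1}$, the factor $\Gamma_{\Lambda}$ acts trivially, and $b_{MM'}=b_{M}+Mb_{M'}$.
\end{enumerate}
\end{thm}

\begin{proof}
For $(a)$, recall that $\mathcal{W}_{U}\subseteq\mathcal{P}_{U}^{0}$, and put $M=1$ and $\gamma=1$ in Theorem \ref{member}. Then $b_{M}=0$, the terms involving $\alpha$ cancel, and $2\eta=\kappa^{*}-\kappa\in\Hom(I^{*},I)$. Part $(b)$ follows from the same theorem, the surjectivity being due to the fact that every coset $b_{M}$ is non-empty. For $(c)$, the image of $\iota^{*}$ is $I_{\iota}/I_{L^{*}}$, so $b_{M}=0$ means $(1-M)I_{\iota} \subseteq I$. For such $M$ we can take $\psi=0$, and $(M,\gamma)\mapsto(M,\gamma,0)$ is a homomorphism by Equation \eqref{restriction}. For $(d)$, note that $M$ preserves $I$, that $\gamma$ is trivial on $\Delta_{\Lambda}$, and that $1-MM'=(1-M)+M(1-M')$.
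\end{proof}

We close with a by-product of the coordinate-free approach. By Lemma \ref{shape} we can write $N=I_{L^{*}} \oplus C$. For every $M\in\SL(I_{L^{*}},I)$, the map $M\oplus1_{C}$ satisfies the conditions of Proposition \ref{extend} and is trivial on $U^{\perp}/U$. So the second sequence in Theorem \ref{structure} always splits over $\SL(I_{L^{*}},I)\times\{1\}$ as well, although this splitting need not be the one given by $\psi=0$.

\end{document}
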